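\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[Algebraic formulas via the residue theorem]{Algebraic formulas for the
coefficients of $f(q)$ and $\omega(q)$ via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

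\begin{document}

\begin{abstract}
Bruinier and Schwagenscheidt expressed the coefficients of Ramanujan's mock theta
functions $f(q)$ and $\omega(q)$ as traces of CM-values of a modular function of level
$6$. We give an elementary proof of their theorem. One application of the residue
theorem on $X_0(6)$ yields a recursion for the traces, and this recursion is Watson's
pair of $q$-series identities for $f(q)$ and $\omega(q)$. Theta lifts, harmonic Maass
forms and the transformation laws of mock theta functions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Since Zagier's work \cite{Zagier} on traces of singular moduli, many arithmetic
sequences have been recognized as sums of CM-values of modular functions, the best known
being the partition function \cite{BO}. Extending results of Alfes \cite{Alfes} for
fundamental discriminants, Bruinier and Schwagenscheidt (\cite{BS}, Theorem~3.1) found
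such formulas for the third order mock theta functions
\[
f(q)=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2}=\sum_{n\ge0}a_f(n)q^n,\qquad
\omega(q)=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}^2}=\sum_{n\ge0}a_\omega(n)q^n,
\]
where $(a;q)_n=\prod_{0\le m<n}(1-aq^m)$. Both formulas involve the weakly holomorphic
modular function
\begin{equation}\label{F}
F(z)=-\frac1{40}\cdot\frac{E_4(z)+4E_4(2z)-9E_4(3z)-36E_4(6z)}
{(\eta(z)\eta(2z)\eta(3z)\eta(6z))^2}=q^{-1}-4+O(q)
\end{equation}
for $\Gamma_0(6)$, where $q=e^{2\pi iz}$. For instance, for $n\geq 1$ one has
\begin{equation}\label{ImFormula}
a_f(n)=-\frac1{\sqrt{24n-1}}\,\Im\bigg(\sum_Q F(z_Q)\bigg).
\end{equation}
Here $Q=[A,B,C]$ runs through the $\Gamma_0(6)$-classes of positive definite integral
binary quadratic forms of discriminant $1-24n$ with $6\mid A$ and $B\equiv1\ (12)$, and
$z_Q$ is the root of $Q(z,1)$ in the upper half-plane $\HH$. The purpose of this note is
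to give a simpler proof of the full theorem (see Theorem~\ref{Main}).

\subsection*{The proof by theta lifts}
The argument in \cite{BS} identifies two vector valued harmonic Maass forms. It rests on
Zwegers' modular completion of $f$ and $\omega$ \cite{Zwegers}, on the construction and
Fourier expansion of the Millson theta lift \cite{AS}, on the Bruinier--Funke pairing,
and on the vanishing of Jacobi cusp forms of weight $1$. The later treatments by Klein
and Kupka \cite{KK} and by Andersen and Anderson \cite{AA}, which cover further mock
theta functions, also go through the completions and the lift.

\subsection*{A proof by residues}
We use none of these results. From Jacobi's theta function we build an explicit Cauchy
kernel $K(z,w)$ of weight $1$ in each variable. Applying a Hecke operator and setting
$w=3z$, we get a meromorphic modular form $G$ of weight $2$ for $\Gamma_0(6)$ whose poles
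are CM-points. The residues of $F(z)G(z)\,dz$ in $\HH$ add up to traces of $F$, and those
at the cusps are divisor sums. The resulting recursion (see Theorem~\ref{Recursion})
determines the traces. All we need to know about $f$ and $\omega$ is that their
coefficients obey the same recursion. This is the content of two identities of Watson
\cite{Watson}, which are also the point of departure for the transformation theory of
$f$ and $\omega$.

The strategy of matching recursions is that of Zagier \cite{Zagier}, who restricted the
modular polynomial to the diagonal as in the proof of the Kronecker--Hurwitz class number
relation. See \cite{Cho, DMO} for further recursions for traces. Computing the residues
of a Hecke translate of a kernel function goes back to Eichler's proof of the trace
formula \cite{Eichler}, and $K$ is a weight $1$ relative of the kernel
$j'(z)/(j(z)-j(w))$ studied in \cite{AKN}. Recursions for $a_f(n)$ and $a_\omega(n)$ were
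derived from Zwegers' completions by holomorphic projection in \cite{IRR, Wang}. In
particular, Wang \cite{Wang} views Watson's identities as the weight $1$ case of a family
of Eichler--Selberg type relations of level $8$.

\medskip

Section~2 collects the classical facts that we use. The recursion is proved in Section~3,
and the algebraic formulas are read off from it in Section~4.

\section{Preliminaries}

Let $\chi=\leg{-4}{\cdot}$, so that $\chi(s)\leg s3=\leg{12}s$. For a real matrix
$g=\smat abcd$ of positive determinant we write $j(g,z)=cz+d$. We put
\[
T=\smat1101,\qquad W=\smat0{-1}20,\qquad V=\smat2{-1}6{-2}=\smat1123W,\qquad
W_6=\smat0{-1}60 .
\]
For $z,w\in\HH$ we set $x=e^{\pi iz}$ and $y=e^{\pi iw}$, so $q=x^2$. The constant term
of a Laurent series in $x$ is denoted by $\CT$.

\subsection{The identities of Euler and Watson}
Euler's pentagonal number theorem and Watson's identities \cite{Watson} state that
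\begin{align}
(q;q)_\infty&=\sum_{s>0}\leg{12}{s}q^{(s^2-1)/24},\label{Euler}\\
(q;q)_\infty\, f(q)&=1+4\sum_{m\ge1}\frac{(-1)^mq^{m(3m+1)/2}}{1+q^m},\label{Watsonf}\\
(q^2;q^2)_\infty\,\omega(q)&=\sum_{m\ge0}(-1)^mq^{3m(m+1)}\,
\frac{1+q^{2m+1}}{1-q^{2m+1}}.\label{Watsonomega}
\end{align}

\subsection{Traces of CM-values}
For $D<0$ and $r\in\Z/12\Z$ let $\calQ^+_{D,r}$ and $\calQ^-_{D,r}$ be the sets of
positive and negative definite integral forms $[A,B,C]$ of discriminant $D$ with
$6\mid A$ and $B\equiv r\ (12)$. They are empty unless $D\equiv r^2\ (24)$. As
$\Gamma_0(6)$ has no elliptic elements, the traces of \cite{BS} carry no weights:
\[
\tr_F^\pm(D,r)=\sum_{Q\in\calQ^\pm_{D,r}/\Gamma_0(6)}F(z_Q).
\]

The matrices $V$ and $W_6$ are Atkin--Lehner involutions of $X_0(6)$, and the four cusps
of $X_0(6)$ are $\infty$, $V\infty$, $W_6\infty$ and $VW_6\infty$. As observed in
\cite{BS}, we have
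\begin{equation}\label{AL}
F(Vz)=F(z),\qquad F(W_6z)=-F(z).
\end{equation}
Indeed, if $E$ has level $1$ and weight $k$, then $V$ permutes the forms $d^{k/2}E(dz)$,
$d\mid6$, by $1\leftrightarrow2$, $3\leftrightarrow6$, and $W_6$ permutes them by
$d\leftrightarrow6/d$. So the numerator in \eqref{F} has eigenvalues $1$ and $-1$. The
denominator has the invariant twelfth power $\prod_{d\mid6}\Delta(dz)$. Hence it is an
eigenform of both involutions, and evaluation at their fixed points in $\HH$ shows that
both eigenvalues are $1$.

On quadratic forms, $V$ and $W_6$ act by sending $[A,B,C]$ to
\[
[2A+6B+18C,\,-2A-5B-12C,\,A/2+B+2C]\qquad\text{and}\qquad[6C,-B,A/6].
\]
Using \eqref{AL} and the map $Q\mapsto-Q$ we obtain
\begin{equation}\label{Symmetries}
\tr_F^+(D,7r)=\tr_F^+(D,r),\qquad \tr_F^-(D,r)=\tr_F^+(D,-r)=-\tr_F^+(D,r).
\end{equation}
We collect the traces in the single sequence
\begin{equation}\label{t}
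t(N)=\frac{i}{\sqrt N}\sum_{\substack{r\,(12)\\ r\equiv1\,(3)}}\tr_F^+(-N,r)
\qquad(N>0),
\end{equation}
which we extend by $t(-1)=2$ and $t(N)=0$ for all other $N\le0$. By \eqref{Symmetries},
changing the condition $r\equiv1\ (3)$ in \eqref{t} to $r\equiv s\ (3)$ multiplies the
sum by $\leg s3$.

\subsection{Theta functions of weight $1$}
The group $\Gamma=\Gamma_0(4)\cap\Gamma(2)$ has index $12$ in $\SL_2(\Z)$, contains $-1$,
and has no elliptic elements. A local parameter at its cusp $\infty$ is $x$. Let
$\Gamma^*$ be the group generated by $-1$, $T$ and $W$. It contains $\Gamma_0(2)$ and
$V$, and it acts transitively on $\Q\cup\{\infty\}$.

It is classical (see \cite{Koblitz}, Chapter~III) that
$\alpha(z)=\big(\sum_{n\in\Z}q^{n^2}\big)^2$ lies in $M_1(\Gamma_0(4),\chi)$ and
satisfies $\alpha(-1/4z)=-2iz\,\alpha(z)$. Hence
\[
\alpha(z)=1+4x^2+O(x^4)\qquad\text{and}\qquad
\beta(z)=\alpha(z/2)-\alpha(z)=4x+O(x^5)
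\]
belong to $M_1(\Gamma,\chi)$. Only odd powers of $x$ occur in $\beta$, since $n$ and $2n$
have equally many representations as a sum of two squares. Thus
\begin{equation}\label{ThetaTrafo}
(\alpha,\beta)(Tz)=(\alpha,-\beta)(z),\qquad
(\alpha,\beta)(Wz)=-iz\,(\alpha+\beta,\alpha-\beta)(z).
\end{equation}
By the valence formula, a non-zero form of weight $k$ for $\Gamma$ has $k$ zeros, cusps
included. So $\beta$ vanishes only at the cusp $\infty$, the quotient $\beta/\alpha$ is a
Hauptmodul for $\Gamma$, and $M_1(\Gamma,\chi)=\C\alpha+\C\beta$. We also get Jacobi's
relation
\begin{equation}\label{Wronskian}
\alpha\beta'-\alpha'\beta=\pi i\,\alpha\beta(\alpha^2-\beta^2),
\end{equation}
because both sides are forms of weight $4$ with expansion $\pi i(4x-16x^3)+O(x^5)$.
Finally, $\CT(F\alpha)=4-4=0$, and $\CT(F\beta)=0$ by parity. Therefore
\begin{equation}\label{Orthogonal}
\CT(FE)=0\qquad\text{for all }E\in M_1(\Gamma,\chi).
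\end{equation}

\section{A Cauchy kernel and a recursion for the traces}

We define
\begin{equation}\label{K}
K(z,w)=\frac{\big(\alpha(z)\alpha(w)-\beta(z)\beta(w)\big)
\big(\beta(z)\alpha(w)+\alpha(z)\beta(w)\big)}{\beta(z)\alpha(w)-\alpha(z)\beta(w)}.
\end{equation}
This function transforms with weight $1$ and character $\chi$ under $\Gamma$ in each
variable. It satisfies $K(w,z)=-K(z,w)$ and $K(z,i\infty)=\alpha(z)$.

\begin{Lemma}\label{Kernel}
The kernel $K$ has the following properties.
\begin{enumerate}
\item For $g\in\Gamma^*$ we have $K(gz,gw)=\det(g)^{-1}j(g,z)j(g,w)K(z,w)$.
\item It is holomorphic for $w\notin\Gamma z$. The difference
$K(z,w)-\frac{2}{\pi i(z-w)}$ is holomorphic near the diagonal $z=w$ and vanishes on it.
\item The difference $K(z,w)-\frac{x+y}{x-y}$ is holomorphic in $(x,y)$ near $(0,0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write \eqref{K} as $uv/\delta$. By \eqref{ThetaTrafo}, applying $T$ to both variables
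turns $(u,v,\delta)$ into $(u,-v,-\delta)$, and applying $W$ turns it into
$2zw(-v,-u,\delta)$. This proves (1).

Since $\beta/\alpha$ is a Hauptmodul and $\alpha,\beta$ have no common zero, $\delta$
vanishes only for $w\in\Gamma z$. For the same reason it is $z-w$ times a unit near the
diagonal, and $x-y$ times a unit near $x=y=0$. By \eqref{Wronskian}, the function
$(z-w)K$ equals $2/\pi i$ on the diagonal. Equivalently, $(x-y)K$ equals $2x$ there. So
both differences are holomorphic, and they vanish on the diagonal by antisymmetry.
\end{proof}

Next we apply a Hecke operator to $K$. Consider the ring
\[
\calO=\left\{\smat abcd\in\Z^{2\times2}:\ 2\mid b,\ \ 4\mid c,\ \ a\equiv d\ (2)\right\},
\]
and let $\calO_n$ be the set of its elements of determinant $n\geq 1$. Then
$\calO_1=\Gamma$, and $\Gamma\backslash\calO_n$ is finite. The ring $\calO$ is stable
under conjugation by $T$, and also by $W$, since
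$W^{-1}\smat abcdW=\smat d{-c/2}{-2b}a$. So $\Gamma^*$ normalizes $\calO_n$ and $\Gamma$.
For $Y=\smat abcd\in\calO$ we set
\[
\varphi(Y)=\varphi(a,d)=\chi\Big(\frac{3a+d}{2}\Big),
\]
and we let $\varphi(a,d)=0$ if $a\not\equiv d\ (2)$. For $\gamma\in\Gamma$ we have
\begin{equation}\label{phi}
\varphi(d,a)=-\varphi(a,d),\qquad
\varphi(\gamma Y)=\varphi(Y\gamma)=\chi(\gamma)\varphi(Y).
\end{equation}
The first relation holds because $\frac{3a+d}2+\frac{3d+a}2=2(a+d)\equiv0\ (4)$. For the
second, note that the two diagonal entries of $\gamma$ are congruent modulo $8$, and that
the diagonal entries of a product in $\calO$ are, modulo $8$, the products of the
diagonal entries of the factors. It follows that the finite sum
\[
K_n(z,w)=\sum_{Y\in\Gamma\backslash\calO_n}\varphi(Y)\,\frac{K(z,Yw)}{j(Y,w)}
\]
is well defined and has weight $1$ and character $\chi$ under $\Gamma$ in each variable.
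By Lemma~\ref{Kernel}~(1) and the cocycle relation for $j$, for $g\in\Gamma^*$ and
$Y^g=g^{-1}Yg$ we have
\begin{equation}\label{Conjugation}
\frac{K(gz,Ygw)}{j(Y,gw)}=\frac{j(g,z)j(g,w)}{\det g}\cdot\frac{K(z,Y^gw)}{j(Y^g,w)}.
\end{equation}
Since $\varphi(Y^W)=-\varphi(Y)$, this gives in particular
\begin{equation}\label{KnW}
K_n(Wz,Ww)=-2zw\,K_n(z,w).
\end{equation}
From now on, sums over $ad=n$ run over positive integers $a$ and $d$. Note that
$\sum_{ad=n}\varphi(a,d)=0$ by \eqref{phi}.

\begin{Lemma}\label{Expansion}
For large $\Im z$ and $\Im w$ we have
\[
K_n(z,w)=\sum_{ad=n}\varphi(a,d)\,\frac{x^d+y^a}{x^d-y^a}+R(x,y),
\]
where $R$ is a convergent power series such that $R(x,0)$ and $R(0,x)$ lie in
$M_1(\Gamma,\chi)$.
\end{Lemma}

\begin{proof}
The cosets with $Y\infty\in\Gamma\infty$ are represented by the matrices $\smat a{2l}0d$
with $ad=n$, $a\equiv d\ (2)$ and $0\le l<d$. By Lemma~\ref{Kernel}~(3) and the identity
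\[
\frac1d\sum_{l=0}^{d-1}\frac{x+e^{2\pi il/d}y^{a/d}}{x-e^{2\pi il/d}y^{a/d}}
=\frac{x^d+y^a}{x^d-y^a},
\]
they contribute the stated sum plus a power series in $x$ and a root of $y$. For any
other coset, $K(z,Yw)/j(Y,w)$ arises from \eqref{K} on replacing $\alpha(w)$ and
$\beta(w)$ by $\alpha(Yw)/j(Y,w)$ and $\beta(Yw)/j(Y,w)$. These are power series in a
root of $y$. The second has a non-zero constant term, as $\beta$ does not vanish at the
cusp $Y\infty$. So the denominator is non-zero at $x=y=0$, and we again get a power
series. Since $K_n$ has period $2$ in $w$, only integral powers of $y$ occur in $R$.

As $w\to i\infty$ or $z\to i\infty$, the sum over $ad=n$ tends to
$\pm\sum\varphi(a,d)=0$. Hence $R(x,0)=K_n(z,i\infty)$ and $R(0,y)=K_n(i\infty,w)$. The
latter equals $-\sum_Y\varphi(Y)\alpha(Yw)/j(Y,w)$. It is holomorphic on $\HH$ and at the
cusps, and so lies in $M_1(\Gamma,\chi)$. For the former, write each $Y$ as $g^{-1}U$
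with $g\in\Gamma^*$ and $U$ upper triangular. By Lemma~\ref{Kernel}~(1), the term
$K(z,Yw)/j(Y,w)$ is a constant multiple of $K(gz,Uw)/j(g,z)$. This tends to
$\alpha(gz)/j(g,z)$, which lies in $\C\alpha+\C\beta$ by \eqref{ThetaTrafo}.
\end{proof}

We can now prove the recursion.

\begin{Theorem}\label{Recursion}
For every $n\ge1$ we have
\[
\sum_{s>0}\leg{12}{s}t(3n-s^2)=4h(n),\qquad\text{where}\quad
h(n)=\sum_{ad=n}\varphi(a,d)\big(1+\sgn(d-3a)\big)
\]
and $\sgn(0)=0$.
\end{Theorem}

\begin{proof}
Put $G(z)=K_n(z,3z)$ and $G^*(z)=K_n(3z,z)$. If $n=3a^2$, then the coset of
$\smat a00{3a}$ in $G$ and the coset of its $W$-conjugate $\smat{3a}00a$ in $G^*$ give
terms that are identically infinite, and we omit them. We apply the residue theorem to
\[
\Omega=2\pi i\,F(z)G(z)\,dz .
\]

\emph{Invariance.} Substituting $X=Y\smat3001$ gives
\begin{equation}\label{G}
G(z)=\sum_{X\in\Gamma\backslash\Lambda}\chi\Big(\frac{\tr X}2\Big)\frac{K(z,Xz)}{j(X,z)}.
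\end{equation}
Here $\Lambda$ is the set of all $X\in\calO_{3n}$ whose first column is divisible by $3$
and whose coset $\Gamma X$ contains no scalar matrix. Let $g\in\Gamma_0(6)$ or $g=V$.
Then $g$ lies in $\Gamma^*$, and modulo $3$ it is invertible and upper triangular. So
conjugation by $g$ preserves $\Lambda$, and \eqref{Conjugation} shows that $G(z)\,dz$ is
invariant under $g$. Thus $\Omega$ is a $V$-invariant meromorphic differential on
$\Gamma_0(6)\backslash\HH$. Moreover, \eqref{KnW} gives
\[
G(W_6z)=K_n(W(3z),Wz)=-6z^2G^*(z).
\]
By \eqref{AL}, the pullback of $\Omega$ under $W_6$ is therefore
$2\pi i\,F(z)G^*(z)\,dz$.

\emph{Residues at the cusps.} Lemma~\ref{Expansion} yields
\begin{equation}\label{GS}
G=S+R(x,x^3),\qquad G^*=S+R(x^3,x),
\end{equation}
where
\[
S=\sum_{\substack{ad=n\\ d\ne3a}}\varphi(a,d)\,\frac{x^d+x^{3a}}{x^d-x^{3a}}
=-\sum_{\substack{ad=n\\ d\ne3a}}\varphi(a,d)\sgn(d-3a)
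\Big(1+2\sum_{l\ge1}q^{l|d-3a|/2}\Big).
\]
For $G^*$ we interchanged $a$ and $d$ and used \eqref{phi}. To justify \eqref{GS} when
$n=3a^2$, add $\varepsilon$ to the second argument of $K_n$ and take the coefficient of
$\varepsilon^0$ in Lemma~\ref{Expansion}. The omitted coset contributes nothing by
Lemma~\ref{Kernel}~(2), and the omitted fraction contributes nothing because it is odd in
$\varepsilon$.

Hence $\Omega$ is meromorphic on $X_0(6)$, with residue $\CT(FG)$ at $\infty$ and
$V\infty$, and residue $\CT(FG^*)$ at the other two cusps. We have
$R(x,x^3)=R(x,0)+O(x^3)$ and $R(x^3,x)=R(0,x)+O(x^3)$, while $F=O(x^{-2})$. So by
\eqref{Orthogonal} all four residues are equal to
\[
\CT(FS)=4\sum_{ad=n}\varphi(a,d)\sgn(d-3a)
-2\sum_{\substack{ad=n\\|d-3a|=2}}\varphi(a,d)\sgn(d-3a).
\]
The first sum is $h(n)$, since $\sum\varphi(a,d)=0$. In the second sum,
$\{3a,d\}=\{s-1,s+1\}$ with $s>0$ and $s^2=3n+1$. If such an integer $s$ exists, there is
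exactly one term, given by $3a=s-\leg s3$ and $d=s+\leg s3$, and its value is
$\chi(s)\leg s3=\leg{12}s$. Recalling that $t(-1)=2$, we find
\begin{equation}\label{CuspResidue}
\CT(FS)=4h(n)-\sum_{s\ge\sqrt{3n}}\leg{12}st(3n-s^2).
\end{equation}

\emph{Residues in $\HH$.} By Lemma~\ref{Kernel}~(2), a term of \eqref{G} can have a pole
at $z_0\in\HH$ only if its coset contains a matrix fixing $z_0$. This matrix is unique up
to sign, because $\Gamma/\{\pm1\}$ acts freely on $\HH$. Up to sign, the elements of
$\Lambda$ with a fixed point in $\HH$ are precisely the matrices
\[
X=\begin{pmatrix}s-B&-2C\\2A&s+B\end{pmatrix},
\]
where $s\in\Z$ with $s^2<3n$, and $Q=[A,B,C]$ is a positive definite integral form of
discriminant $s^2-3n$ with $6\mid A$ and $B\equiv s\ (3)$. We have
$(z-Xz)j(X,z)=2Q(z,1)$. So the fixed point is $z_Q$, and near $z_Q$ the corresponding
term of \eqref{G} differs from $\chi(s)/(\pi i\,Q(z,1))$ by a holomorphic function. The
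derivative of $Q(z,1)$ at $z_Q$ is $i\sqrt{3n-s^2}$. Hence the pair $(s,Q)$ contributes
\[
-2\chi(s)\,\frac{i}{\sqrt{3n-s^2}}\,F(z_Q)
\]
to the residue of $\Omega$ at $z_Q$. The map $\HH\to\Gamma_0(6)\backslash\HH$ is
unramified, so by \eqref{t} and the remark following it, the residues on
$\Gamma_0(6)\backslash\HH$ add up to
\[
-2\sum_{s^2<3n}\chi(s)\leg s3t(3n-s^2)=-4\sum_{0<s<\sqrt{3n}}\leg{12}st(3n-s^2).
\]
By the residue theorem, this and four times \eqref{CuspResidue} have sum zero, which is
the assertion.
\end{proof}

\section{Algebraic formulas for $a_f(n)$ and $a_\omega(n)$}

We now deduce the theorem of Bruinier and Schwagenscheidt.

\begin{Theorem}[\cite{BS}, Theorem~3.1]\label{Main}
Let $F$ be as in \eqref{F}.
\begin{enumerate}
\item For all $n\ge1$ we have
\[
a_f(n)=\frac{i}{2\sqrt{24n-1}}\big(\tr_F^+(1-24n,1)-\tr_F^-(1-24n,1)\big).
\]
\item For all $n\ge0$ we have
\[
a_\omega(n)=\frac{-i}{8\sqrt{12n+8}}\big(\tr_F^+(-12n-8,r)-\tr_F^-(-12n-8,r)\big),
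\]
where $r=2$ if $n$ is odd and $r=4$ if $n$ is even.
\end{enumerate}
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item In \cite{BS} the discriminant $-12n-8$ is written as $4-24\frac{n+1}2$ for odd $n$
and as $16-24(\frac n2+1)$ for even $n$.
\item As $F$ has real coefficients, $\tr_F^-(D,r)$ is the complex conjugate of
$\tr_F^+(D,r)$. So the first formula is the same as \eqref{ImFormula}.
\item The later sections of \cite{BS}, on rationality and on Weyl vectors, are
independent of this theorem and are not treated here.
\end{enumerate}
\end{Remark}

\begin{Example}
We have $h(3)=-1$, $h(7)=2$ and $h(8)=0$. Theorem~\ref{Recursion} gives $t(8)=-4$,
$t(20)=8$ and $t(23)=t(-1)=2$, which correspond to $a_\omega(0)=1$, $a_\omega(1)=2$ and
$a_f(1)=1$. The second value says that $\tr_F^+(-20,2)=8i\sqrt{20}$. This agrees with the
numerical value $2\cdot17.88854382\,i$ computed in \cite{BS}.
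\end{Example}

\begin{proof}[Proof of Theorem~\ref{Main}]
The classes $r\equiv1\ (3)$ modulo $12$ are $1,7,4,-2$, and their squares modulo $24$ are
$1,1,16,4$. So by \eqref{Symmetries} and \eqref{t}, the two formulas are equivalent to
\begin{equation}\label{Goal}
t(24n-1)=2a_f(n)\qquad\text{and}\qquad t(12n+8)=-4(-1)^na_\omega(n).
\end{equation}

The pairs $(a,d)$ contributing to $h(8k)$ have the form $a=2m$, $d=3a+2+4l$ with $m\ge1$
and $l\ge0$. For these we have $\varphi(a,d)=(-1)^{m+l}$ and $k=m(3m+1)/2+ml$. Using
\eqref{Euler}, Theorem~\ref{Recursion} and \eqref{Watsonf}, we obtain
\begin{align*}
(q;q)_\infty\sum_{n\ge0}t(24n-1)q^n&=2+4\sum_{k\ge1}h(8k)q^k\\
&=2+8\sum_{m\ge1}\frac{(-1)^mq^{m(3m+1)/2}}{1+q^m}=2\,(q;q)_\infty\,f(q).
\end{align*}

The pairs contributing to $h(4k+3)$ have the form $a=2m+1$, $d=3a+4l$ with $m,l\ge0$. For
these we have $\varphi(a,d)=-(-1)^{m+l}$ and $k=3m(m+1)+(2m+1)l$. They are counted once
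if $l=0$ and twice if $l>0$. Using \eqref{Euler}, Theorem~\ref{Recursion} and
\eqref{Watsonomega}, we obtain
\begin{align*}
(q^2;q^2)_\infty\sum_{n\ge0}t(12n+8)q^n&=4\sum_{k\ge0}h(4k+3)q^k\\
&=-4\sum_{m\ge0}(-1)^mq^{3m(m+1)}\,\frac{1-q^{2m+1}}{1+q^{2m+1}}
=-4\,(q^2;q^2)_\infty\,\omega(-q).
\end{align*}
Cancelling the infinite products gives \eqref{Goal}.
\end{proof}

\end{document}
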